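\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\title[Quartic K3 surfaces of arbitrary Picard number]{Cremona transformations and quartic K3 surfaces of arbitrary Picard number}
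\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphisms of a quartic K3 surface which extend to Cremona transformations of $\PP^3$ always form a finitely generated group. The same holds for an anticanonical K3 surface in any smooth rationally connected threefold. We also prove that the existence of a Cremona transformation between two quartic embeddings is determined by lattice data, and persists when the N\'eron--Severi lattice grows.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Let $Y$ be a smooth projective threefold and $S\in|-K_Y|$ a smooth K3 surface. In the terminology of \cite{Og12}, an automorphism $g$ of $S$ is \emph{derived from} $\Bir(Y)$ if some birational self-map of $Y$ sends $S$ to $S$ and restricts to $g$. These automorphisms form a subgroup $G(Y,S)\subset\Aut(S)$. The classical case is the following.

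\begin{question}[Gizatullin]\label{giz}
What is $G(\PP^3,S)$ for a smooth quartic surface $S\subset\PP^3$?
\end{question}

Using a theorem of Takahashi \cite{Ta98}, Oguiso showed that this group can be smaller than $\Aut(S)$ \cite{Og13}. In \cite{Og12} he exhibited both extremes: a quartic with $G(\PP^3,S)=\Aut(S)\simeq\ZZ_2*\ZZ_2*\ZZ_2$, and a surface with $\Aut(S)\simeq\ZZ$ for which the group is trivial in every quartic embedding. Paiva and Quedo found involutions which are not derived from $\Bir(\PP^3)$ \cite{PQ23}. Araujo, Paiva and Zikas answered Question (\ref{giz}) for general quartics of Picard number $2$ \cite{APZ24}. Artebani, Garbagnati and Paiva posed the question for Fano threefolds, constructed involutions derived from them, and settled several further cases of Picard number $2$ \cite{AGP26}.

In Picard number $2$ the group $\Aut(S)$ is virtually cyclic. In general it is finitely generated, by Sterk \cite{St85}, and the Torelli theorem describes it by lattice data. Neither property passes formally to $G(Y,S)$. For example, $\ZZ_2*\ZZ_2*\ZZ_2$ has uncountably many subgroups which are not finitely generated. So two questions underlie any general answer to Question (\ref{giz}).

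\begin{question}\label{q1}
Is $G(Y,S)$ finitely generated?
\end{question}

\begin{question}\label{q2}
Is $G(\PP^3,S)$ determined by lattice data, or does it depend on the moduli of $S$ as well?
\end{question}

We answer both, for every Picard number and with no generality assumption.

\begin{theorem}\label{main1}
Let $Y$ be a smooth projective rationally connected threefold and $S\in|-K_Y|$ a smooth K3 surface. Then $G(Y,S)$ is finitely generated. In particular:
\begin{enumerate}
\item If a quartic surface in $\PP^3$ is smooth or has only Du Val singularities, then the automorphisms of its minimal resolution which are derived from $\Bir(\PP^3)$ form a finitely generated group.
\item $G(Y,S)$ is finitely generated for every smooth Fano threefold $Y$ and every smooth $S\in|-K_Y|$.
\end{enumerate}
\end{theorem}

A \emph{quartic class} on a K3 surface $S$ is a very ample class $H$ with $H^2=4$. It defines an embedding $\Phi_{|H|}:S\to\PP^3$. Two quartic classes are \emph{Cremona equivalent} if $\Phi_{|H_2|}=\varphi\circ\Phi_{|H_1|}$ for some $\varphi\in\Bir(\PP^3)$. Thus $g$ is derived from $\Bir(\PP^3)$ in the embedding $\Phi_{|H|}$ exactly when $H$ and $g^*H$ are Cremona equivalent.

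\begin{theorem}\label{main2}
Let $H_1,H_2$ be quartic classes on a K3 surface $S$, and $H_1',H_2'$ quartic classes on a K3 surface $S'$. Suppose that there is an isometry $u:H^2(S,\ZZ)\to H^2(S',\ZZ)$, not required to preserve the Hodge structures, such that
$$u(\NS(S))\subset\NS(S'),\qquad u(H_1)=H_1',\qquad u(H_2)=H_2'.$$
If $H_1$ and $H_2$ are Cremona equivalent, then so are $H_1'$ and $H_2'$. In particular, whether $g\in\Aut(S)$ is derived from $\Bir(\PP^3)$ depends only on the isomorphism class of $(H^2(S,\ZZ),\NS(S),H,g^*H)$, where $H$ is the hyperplane class.
\end{theorem}

\begin{corollary}\label{decide}
For each smooth quartic surface $S$ of Picard number at most $4$, there is an algorithm which decides, from the matrix of $g^*$ on $\NS(S)$, whether $g\in\Aut(S)$ is derived from $\Bir(\PP^3)$.
\end{corollary}

The proof of Theorem (\ref{main1}) is not effective. It gives no explicit generators, the algorithm in Corollary (\ref{decide}) depends on $S$, and we do not prove decidability in Picard number $\ge5$.

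Like \cite{APZ24} and \cite{AGP26}, we use the volume preserving Sarkisov program of Corti and Kaloghiros \cite{CK16}. In higher Picard number the links which occur are not classified. They also move in continuous families, and those which preserve a fibration are unbounded. We therefore record only what each link leaves on $S$: a nef and big class, a genus one fibration, or an involution together with a divisor class. These data form a connected graph on which $G(Y,S)$ acts. In Section 4 we show that, after some leaves are removed, the quotient graph is finite and the stabilizers are finitely generated. This rests on a finiteness theorem for families of threefolds containing $S$, proved in Section 3. Theorem (\ref{main2}) and Corollary (\ref{decide}) are proved in Section 5.

Several ideas are taken from earlier work. Organizing Sarkisov links into a complex goes back to Kaloghiros and to Blanc, Lamy and Zimmermann (see \cite{BLZ21}). Deforming birational maps by deforming flops is due to Koll\'ar and Mori \cite{KM92}. The deformation theory of a threefold with an anticanonical K3 surface is as in Beauville \cite{Be04}, and our use of intermediate Jacobians follows Clemens and Griffiths \cite{CG72}. Lemma (\ref{special}) is a marked variant of the specialization theorems of \cite{KT19} and \cite{CKT23}.

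{\bf Notation.} $S$ is a projective K3 surface, $\Gamma:=\Aut(S)$, and $\sigma$ is a nonzero holomorphic $2$-form on $S$. We write $T(S)$ for the transcendental lattice and $P(S)\subset\NS(S)_{\mathbf R}$ for the open positive cone. A curve is irreducible and reduced. For K3 surfaces we refer to \cite{Hu16}, and for the minimal model program (MMP) to \cite{KM98}. The discrepancy of a divisor $E$ with respect to a pair $(X,D)$ is $a(E,X,D)$.

\section{Preliminaries.}

\begin{proposition}\label{k3}
\begin{enumerate}
\item The kernel of $\Gamma\to{\rm O}(\NS(S))$ is finite, and $\Gamma$ acts on $T(S)$ through a finite group.
\item The stabilizer in $\Gamma$ of a nef and big class is finite. The stabilizer of a nonzero rational isotropic class is polycyclic-by-finite. Hence its subgroups are finitely generated, and it has finitely many conjugacy classes of involutions.
\item There is a rational polyhedral cone $\Pi$ of nef classes whose $\Gamma$-translates contain all nef and big real classes. There are finitely many $\Gamma$-orbits of genus one fibrations, and of nef and big integral classes of bounded square.
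\item If $\Pi_1,\Pi_2\subset\overline{P(S)}$ are rational polyhedral cones, only finitely many $u\in{\rm O}(\NS(S))$ satisfy $u(\Pi_1)\cap\Pi_2\cap P(S)\ne\emptyset$.
\item If $h$ is nef and big, only finitely many $x\in\NS(S)$ have $x^2\ge-2$ and $|h\cdot x|$ below a given bound.
\end{enumerate}
\end{proposition}

For (1) and (2) see \cite[Chapters 3 and 15]{Hu16}; the stabilizer of an isotropic class $f$ is, up to finite groups, a group of translations by elements of $f^\perp/f$. Statement (3) is due to Sterk \cite{St85}, (4) is the Siegel property \cite[Theorem 3.8]{Lo14}, and (5) follows from the Hodge index theorem.

\begin{lemma}\label{central}
Let $\iota\in\Gamma$ be an involution and $\delta=C_1+\dots+C_k$ a sum of distinct $\iota$-invariant curves, $k\ge0$. Then the group of those $\gamma\in\Gamma$ which commute with $\iota$ and fix the class $[\delta]$ is finitely generated.
\end{lemma}

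\begin{proof}
This group fixes the positive part of the Zariski decomposition of $[\delta]$. If that part is nonzero, we apply Proposition (\ref{k3})(2). Otherwise the $C_i$ are $(-2)$-curves with negative definite intersection matrix, and the group permutes them. It suffices to treat the subgroup $\Gamma'$ which preserves every $C_i$.

Let $\mathcal F$ be the convex set of nef and big real classes which are fixed by $\iota$ and orthogonal to all $C_i$. It contains the projection of an $\iota$-invariant ample class, so it is nonempty. If $\gamma\Pi$ meets $\mathcal F$, then $\gamma^{-1}\iota\gamma$ and the reflections in the curves $\gamma^{-1}C_i$ fix a point of $\Pi\cap P(S)$. By Proposition (\ref{k3})(1) and (4), the tuple $(\gamma^{-1}\iota\gamma,\gamma^{-1}C_1,\dots,\gamma^{-1}C_k)$ has finitely many possible values. So these $\gamma$ lie in finitely many cosets $\Gamma'\gamma_l$.

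Put $\mathcal F_0:=\mathcal F\cap\bigcup_l\gamma_l\Pi$. Its $\Gamma'$-translates cover $\mathcal F$. By (4) again, this closed cover is locally finite, and only finitely many $\gamma\in\Gamma'$ satisfy $\gamma\mathcal F_0\cap\mathcal F_0\ne\emptyset$. Since $\mathcal F$ is connected, these elements generate $\Gamma'$.
\end{proof}

A \emph{marked threefold} is an integral projective threefold $X$ with a rational map $j:S\dashrightarrow X$ which is birational onto a divisor $S_X$, such that $X$ is smooth at the generic point of $S_X$. An \emph{equivalence} $(X,j)\dashrightarrow(X',j')$ is a birational map $\varphi$ with $\varphi\circ j=j'$. The group $\Gamma$ acts on the set of equivalence classes by $\gamma(X,j):=(X,j\circ\gamma^{-1})$. By definition,
$$G(Y,S)\ \text{is the stabilizer of the class of }Y.$$

A marked threefold is a \emph{model} if $X$ is ${\mathbf Q}$-factorial and terminal, $K_X+S_X\sim0$, and $(X,S_X)$ is canonical. By adjunction $S_X$ then has Du Val singularities, and $j$ is its minimal resolution. A model is \emph{good} if $S_X$ is smooth and $X$ is smooth along $S_X$. We then identify $S$ with $S_X$. A good model is Gorenstein, hence factorial \cite[Lemma 5.1]{Ka88}.

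The next lemma is a case of \cite[Proposition 2.6]{ACM23}.

\begin{lemma}\label{crepant}
An equivalence between two models preserves all discrepancies of the pairs.
\end{lemma}

\begin{proof}
On a common resolution $W$ we have
$$K_W+S_W=p^*(K_X+S_X)+E=q^*(K_{X'}+S_{X'})+E',$$
with $E$ and $E'$ effective and exceptional for $p$ and $q$ respectively. Then $E\sim E'$ and $h^0(E)=1$, so $E=E'$.
\end{proof}

\begin{lemma}\label{mmp}
Let $X$ be a smooth marked threefold with $S_X$ smooth. Throughout any $(K_X+S_X)$-MMP, the divisor $S_X$ is not contracted and stays smooth, and the threefold stays terminal and smooth along it.
\end{lemma}

\begin{proof}
We argue by induction. Consider a step $X\dashrightarrow X^+$, and let $Z\subset X^+$ be the locus where its inverse is not an isomorphism. The divisor $S_X$ is not uniruled, so it is not contracted. Write $S^+$ for its transform.

The pair $(X,S_X)$ is canonical. So every divisor $E$ with centre in $Z$ has $a(E,X^+,S^+)>a(E,X,S_X)\ge0$ \cite[Lemma 3.38]{KM98}. Hence $X^+$ is terminal and $(X^+,S^+)$ is canonical. Also $S^+$ contains no curve of $Z$, since blowing up such a curve gives discrepancy $\le0$.

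On a common resolution, the pull-back of $K_X+S_X$ minus that of $K_{X^+}+S^+$ is effective, and its support contains the preimage of $Z$. Restricting to the transform of $S_X$ shows that the normal surface $S^+$ is terminal, hence smooth.

Finally, take the index one cover of the divisor $S^+$ at a point $x\in S^+$. The preimage of $S^+$ is normal, as the pair upstairs is plt. It has one point over $x$ and is \'etale over $S^+\setminus\{x\}$. Since $S^+$ is smooth, the cover has degree one. So $S^+$ is Cartier, and $X^+$ is smooth along it.
\end{proof}

\begin{theorem}[{\cite{CK16}}]\label{sarkisov}
Every equivalence between models $X\to B$ and $X'\to B'$ which are Mori fibre spaces is a composition of Sarkisov links. All threefolds occurring in these links are models in the same class.
\end{theorem}

The theorem in \cite{CK16} concerns volume preserving maps, and applies by Lemma (\ref{crepant}). The intermediate pairs have the same discrepancies as $(X,S_X)$, so they are models.

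We recall the shape of a link (see also \cite[Section 3]{BLZ21}). It has a base $Z$ and a chain $W_1\dashrightarrow\dots\dashrightarrow W_k$ of flips, flops and inverse flips over $Z$, with $\rho(W_i/Z)=2$. At the end $X\to B$, either $W_1\to X$ is a $K$-negative divisorial contraction and $B=Z$, or $W_1=X$ and $\rho(B/Z)=1$. The other end is similar. The relative nef cones of the $W_i$ cover the relative movable cone, whose two boundary rays define $K$-negative contractions. So $-K$ lies in the interior of that cone, and is nef and big over $Z$ on some $W_i$. We call such a $W_i$ a \emph{central model} of the link.

\begin{theorem}\label{tools}
\begin{enumerate}
\item \emph{(\cite[Theorem 1.2]{KMMT00})} Fano threefolds with canonical singularities form a bounded family. Hence there are constants $m,c_0$ such that, for every terminal threefold $W$ with $-K_W$ nef and big, $(-K_W)^3\le c_0$ and $-mK_W$ is the pull-back of a very ample divisor on the anticanonical model.
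\item \emph{(\cite[Theorem 1.2.7]{MP08})} If $X\to B$ is a terminal Mori fibre space from a threefold to a surface, then $B$ has at most Du Val singularities.
\item \emph{(\cite[11.4 and 11.10]{KM92})} Let $q:W\to Z$ be a birational morphism of projective threefolds with rational singularities, and $\cW$ a flat deformation of $W$ over an analytic germ. Then $q$ extends to a morphism $\cW\to\mathcal Z$ onto a flat deformation of $Z$. If $W$ is terminal and $q$ is a flopping contraction with flop $W^+$, then the flop $\cW^+\to\mathcal Z$ exists and is a flat deformation of $W^+\to Z$.
\end{enumerate}
\end{theorem}

\section{Birational maps in families.}

A \emph{family of marked threefolds} is a flat projective morphism of varieties $\cX\to T$ together with a rational map $S\times T\dashrightarrow\cX$ over $T$ which restricts to a marking of every fibre. In this section and the next, $Y$ is as in Theorem (\ref{main1}) and $c$ is its class. We shall prove:

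\begin{theorem}\label{finite}
The fibres of a family of marked threefolds represent only finitely many classes in the orbit $\Gamma c$.
\end{theorem}

We first deform a single equivalence. Here the K3 surface is allowed to vary, as Section 5 requires.

\begin{proposition}\label{open}
Let $\cX\to B$ be a flat projective family over a ball $B\ni0$, and $\cS\subset\cX$ a relative Cartier divisor, smooth over $B$, with central fibre $S$. Assume that $X_0$ is a good model and that every line bundle on $S$ extends to $\cS$. Let $\varphi:X_0\dashrightarrow Y$ be an equivalence.

Then, after shrinking $B$, there are a smooth deformation $\cY\to B$ of $Y$ containing $\cS$, and a bimeromorphic map $\Phi:\cX\dashrightarrow\cY$ over $B$ which is birational on each fibre and is the identity on $\cS$. The map $\Phi$ becomes a morphism near $\cS$ after finitely many blow-ups of families of curves in $\cS$. If $\cS=S\times B$, these families can be taken constant.
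\end{proposition}

\begin{proof}
Let $A$ be very ample on $Y$, and let $\cM$ be the transform of $|A|$ on $X_0$. The trace of $\cM$ on $S$ is the sum of the free system cut out by $|A|$ and a fixed divisor $F\ge0$.

\emph{Step 1: removing $F$.} Let $C$ be a component of $F$, and blow it up. Locally $S=(z=0)$ and $C=(z=g(x,y)=0)$ with $g$ reduced. One chart of the blow-up is smooth and contains the transform of $S$, which is isomorphic to $S$. The other chart is $zw=g(x,y)$, whose singularities are isolated cDV points. The exceptional divisor is a prime Cartier divisor. So the blow-up is again a good model. The new fixed divisor is $F-({\rm mult}_C\cM)C$. After finitely many such steps we reach a good model $W$ on which $\cM$ has no base point on $S$.

These blow-ups extend over $B$. Indeed, $\cO_S(C)$ extends to $\cS$ and $H^1(S,\cO_S(C))=0$, so $C$ extends to a relative Cartier divisor of $\cS$. If $\cS=S\times B$ we take $C\times B$. The local equations above show that blowing up this divisor gives a flat family and commutes with passing to fibres. We obtain a flat deformation $\cW\supset\cS$ of $W$.

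\emph{Step 2: making $\cM$ nef.} Let $D\in\cM$ be general. For small $\varepsilon>0$ the pair $(W,S+\varepsilon D)$ is plt and $K_W+S+\varepsilon D\equiv\varepsilon D$, so we can run a $D$-MMP. A curve of negative degree on $D$ lies in the base locus of $\cM$. It is therefore disjoint from $S$, and $K_W$-trivial. So every step is a flop and is an isomorphism near $S$. The program ends with a good model $W^+$ on which $D$ is nef \cite[Theorem 6.17]{KM98}. By Theorem (\ref{tools})(3) the flops extend over $B$. We get $\cW\dashrightarrow\cW^+$, which is an isomorphism near $\cS$ and is birational on each fibre.

\emph{Step 3: $q:W^+\dashrightarrow Y$ is a morphism.} Suppose that $q^{-1}$ contracts a divisor $E\subset Y$. Then $E\ne S$, and $a(E,W^+,S)=0$ by Lemma (\ref{crepant}). As $W^+$ is terminal, the centre of $E$ on $W^+$ lies in $S$. But $q$ is a morphism near $S$, so $E\subset q(S)=S$, which is absurd.

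Now take a common resolution with maps $\alpha$ to $W^+$ and $\beta$ to $Y$, and write $\alpha^*D\sim\beta^*A+R$, where $R\ge0$ is the fixed part of $\alpha^*\cM$. The divisor $R$ is $\alpha$-exceptional, hence $\beta$-exceptional by what we just saw. It is also $\beta$-nef. The negativity lemma gives $R=0$, so $\cM$ is free.

By Theorem (\ref{tools})(3), $q$ extends to $\cW^+\to\cY$. This morphism is birational on the fibres near $0$ and embeds $\cS$, because it does so on the central fibre. Those fibres of $\cY$ are smooth, and they are projective since $H^2(Y,\cO_Y)=0$.
\end{proof}

\begin{lemma}\label{baire}
Take two algebraic families of marked threefolds over a variety $T$, where the K3 surface may also vary in a smooth family. Suppose that their fibres are equivalent over a nonempty analytic open set. Then, after a dominant generically finite base change, there is a birational map of the families which is an equivalence on every fibre.
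\end{lemma}

\begin{proof}
The graphs of equivalences between fibres are parametrized by countably many constructible subsets of the relative Hilbert scheme of the fibre product. By Baire's theorem one of these subsets dominates $T$. Take a multisection of it.
\end{proof}

For a family $\cX\to T$ of marked threefolds, let $\Sigma\subset T$ be the set of points $t$ such that the class of $X_t$ lies in $\Gamma c$.

\begin{lemma}\label{goodfam}
Suppose that $\Sigma$ is Zariski dense. After a dominant generically finite base change, $\cX$ is fibrewise equivalent to a family of good models over a smooth variety $T$, containing $S\times T$.
\end{lemma}

\begin{proof}
After shrinking $T$ and resolving, we may assume that $X_t$ and $S_{X_t}$ are smooth for all $t$. The numbers $h^0(n(K+S))$ are invariants of the class among canonical pairs. So they equal $1$ for all $n\ge1$ and all $t\in\Sigma$. By density they equal $1$ on the geometric generic fibre.

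Run a $(K+S)$-MMP on that fibre. It ends with $K+S$ nef, hence semiample \cite{KMM94}, hence linearly trivial. By Lemma (\ref{mmp}) the result is a good model. Spread it out, together with a resolution.

After shrinking, all the defining properties hold on every fibre; only factoriality needs a comment. The fibres of the resolution are rationally connected, so specialization identifies their Picard groups with that of the geometric generic fibre. The latter is generated by exceptional divisors and by line bundles pulled back from the good model. So the same is true on every fibre.
\end{proof}

\begin{lemma}\label{constant}
Let $\cX\supset S\times T$ be a family of good models over a smooth variety $T$, with $\Sigma$ Zariski dense. Then the class of $X_t$ is constant on a nonempty analytic open subset of $T$.
\end{lemma}

\begin{proof}
Let $0\in\Sigma$, so that $X_0$ is equivalent to $\gamma Y$ for some $\gamma\in\Gamma$. Proposition (\ref{open}) gives a deformation $\pi:\cY\to B$ of $\gamma Y$ containing $S\times B$, with $Y_t$ equivalent to $X_t$. Let $v$ be a vector field on $B$. The obstruction to lifting $v$ to a vector field on $\cY$ which equals $v$ along $S\times B$ is a section $\kappa(v)$ of the vector bundle
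$$R^1\pi_*T_{\cY/B}(-S\times B)\simeq R^1\pi_*\Omega^2_{\cY/B}.$$
If $\kappa=0$, the flows of such lifts identify all nearby $Y_t$ with $\gamma Y$ as marked threefolds, and we are done. If $b_3(Y)=0$ the bundle is zero. \emph{This settles the case of quartic surfaces.} For general $Y$ we show that $\kappa=0$ for a suitable choice of $0\in\Sigma$.

\emph{Step 1: an extension class.} Let $X\supset S$ be a smooth projective rationally connected threefold, and put $V(X):=H^3(X,\ZZ)/{\rm torsion}$. Consider the exact sequence of mixed Hodge structures
$$0\to H^3(X,\ZZ)\to H^3(X\setminus S,\ZZ)\to H^2(S,\ZZ)(-1)\to H^4(X,\ZZ).$$
Since $h^{2,0}(X)=0$, the lattice $T(S)$ maps to the torsion of $H^4(X,\ZZ)$. This torsion group is a birational and deformation invariant, so one integer $n>0$ kills it for all $X$ considered below. We obtain a class
$$e(X)\in{\rm Ext}^1_{\rm MHS}(nT(S)(-1),V(X)).$$
By duality the sequence is the homology sequence of $(X,S)$. So if $p:X'\to X$ is a birational morphism which is the identity on $S$, then $p_*e(X')=e(X)$. In other words, $p^*V(X)$ is an orthogonal summand of $V(X')$, and $e(X)$ is the component of $e(X')$ in it.

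A principally polarized abelian variety is a product of indecomposable ones, and these factors are unique as subvarieties \cite[Section 3]{CG72}. Call a pair $(V,e)$ \emph{special} if it is isomorphic to an orthogonal summand of $(V(\gamma Y),e(\gamma Y))$ for some $\gamma\in\Gamma$. By Proposition (\ref{k3})(1), there are finitely many special pairs up to isomorphism.

\emph{Step 2: the choice of $0$.} We may replace $T$ by an \'etale cover of a Zariski open subset. So we may assume that $\cX$ has a resolution $\widetilde\cX$ which is smooth over $T$ and is an isomorphism near $S\times T$. We may also assume that
$$(V(\widetilde X_t),e(\widetilde X_t))=\bigoplus_i(V_{i,t},e_{i,t}),$$
where the $V_i$ are variations of Hodge structure with indecomposable fibres.

Suppose that $(V_i,e_i)$ is not locally constant. We claim that the set of $t$ for which $(V_{i,t},e_{i,t})$ is special is not Zariski dense. If $V_i$ is not isotrivial, this set lies in finitely many fibres of a nonconstant morphism to the moduli space of abelian varieties. Otherwise $V_i$ becomes constant on a finite \'etale cover. There the set is a finite union of level sets of the nonconstant normal function $e_i$. This function is of geometric origin, hence admissible, and zero loci of admissible normal functions are algebraic \cite{BP13}. The claim follows.

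We can therefore choose $0\in\Sigma$ with the following property:
\begin{equation}\label{choice}
\text{if }(V_{i,0},e_{i,0})\text{ is special, then }(V_i,e_i)\text{ is locally constant.}
\end{equation}

\emph{Step 3: the derivative of the volume form.} Blow up $\widetilde\cX$ along the constant families of curves in Proposition (\ref{open}), and let $\cW_1$ be the functorial resolution of the result. Resolve $\cW_1\dashrightarrow\cY$ by blow-ups $\cW_2\to\cW_1$ away from $S\times B$. We obtain morphisms $p:\cW_2\to\widetilde\cX$ and $q:\cW_2\to\cY$. All four families are smooth over some small ball $U\subset B$.

Each of them carries a unique relative $3$-form $\Omega$ with a simple pole along $S\times U$, no other poles, and residue $\sigma$. The Gauss--Manin derivative $\theta:=\nabla_v[\Omega]$ has residue zero, so it lies in $H^3$ of the compact fibre. Choose local lifts $v_\alpha$ of $v$ which equal $v$ along $S\times U$. Up to signs, $\theta$ is represented by the \v Cech--de Rham cocycle of holomorphic forms
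$$\bigl(L_{v_\alpha}\Omega,\ (v_\alpha-v_\beta)\lrcorner\,\Omega\bigr).$$
In particular the $(2,1)$-component of $\theta(\cY)$ is $\pm\kappa(v)$.

Fields $v_\alpha$ on $\widetilde\cX$ preserve the ideals of the constant families of curves. So they lift to each blow-up, and then to the functorial resolution. The cocycle shows that $\theta(\cW_1)$ is the pull-back of $\theta(\widetilde\cX)$. The map $\cW_2\to\cW_1$ restricts to a morphism between the complements of $S\times U$, so $\theta(\cW_2)$ is the pull-back of $\theta(\cW_1)$. Finally $q_*$ is flat and sends $[\Omega]$ to $[\Omega]$. Therefore
\begin{equation}\label{theta}
\theta(\cY)=q_*p^*\theta(\widetilde\cX)\quad\text{on }U.
\end{equation}

\emph{Step 4: conclusion.} For $t\in U$, both $V(\widetilde X_t)$ and $V(Y_t)$ are orthogonal summands of $V(W_{2,t})$. By uniqueness of the indecomposable factors, the flat map $q_*p^*$ either kills $V_i$, or identifies $(V_i,e_i)$ with an orthogonal summand of $(V(Y_t),e(Y_t))$.

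Consider the second case. The local systems are trivial on $B$, so the identification extends flatly to $B$. By analytic continuation it still respects the Hodge filtrations and the extension classes. At $t=0$ it shows that $(V_{i,0},e_{i,0})$ is special. By (\ref{choice}), the extension defined by $e_i$ is locally constant. The image of $[\Omega]$ in this extension is the unique lift of $\sigma$ lying in $F^3$, so it is flat. Thus the $V_i$-component of $\theta(\widetilde\cX)$ is zero.

Now (\ref{theta}) gives $\theta(\cY)=0$ on $U$. So $\kappa$ vanishes on $U$, and hence on $B$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{finite})]
We use induction on $\dim T$. If $\Sigma$ is not dense, we pass to the components of its closure. If it is dense, Lemmas (\ref{goodfam}), (\ref{constant}) and (\ref{baire}) show that the class of $X_t$ is constant on a nonempty Zariski open set. We then pass to the components of its complement.
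\end{proof}

\section{Proof of Theorem (\ref{main1}).}

Put $G:=G(Y,S)$. We construct a connected graph with an action of $G$, and prove:

\begin{theorem}\label{graph}
The group $G$ acts on a nonempty connected graph with finitely many orbits of edges and with finitely generated vertex stabilizers.
\end{theorem}

All models considered are rationally connected. We attach to them three kinds of data on $S$, on each of which $\Gamma$ acts.

\emph{Type $h$.} If $W$ is a model with $-K_W$ nef and big, put $h:=j^*(-K_W)$. This class is nef, and $h^2=(-K_W)^3>0$. By Theorem (\ref{tools})(1), $mh$ is integral and $h^2\le c_0$.

\emph{Type $f$.} Let $W\to\PP^1$ be a fibration of a model, whose general fibre $F$ is a weak del Pezzo surface. Then $S_W\cap F$ is a connected anticanonical curve of $F$. So $S\to\PP^1$ is a genus one fibration. Let $f$ be its fibre class.

\emph{Type $v$.} Let $\pi:X\to B$ be a model which is a Mori fibre space over a surface. Its generic fibre is a conic over $K:=\CC(B)$, on which $S_X$ cuts out a point of degree two. So $L:=\CC(S)$ is a quadratic extension $K(\sqrt a)$. Let $\iota\in\Gamma$ be the corresponding involution. The conic can be written as
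$$Q_b:\quad \Nm_{L/K}(x+y\sqrt a)=x^2-ay^2=bz^2,\qquad b\in K^*,$$
with marking $(\sqrt a:1:0)$. The class of $b$ in $K^*/\Nm(L^*)$ is determined by the conic. Conversely, this class and $\iota$ determine the equivalence class of $X$, because multiplication of $x+y\sqrt a$ by an element of $L^*$ preserves the marking.

Let $\delta$ be the sum of the $\iota$-invariant curves $C\subset S$ for which $\ord_C(b)$ is odd. Norms have even order along invariant curves, so $\delta$ depends only on the class of $b$. We put $v:=(\iota,[\delta])$.

Let $\Delta\subset B$ be the discriminant curve of $\pi$. We shall use the following fact:
\begin{equation}\label{disc}
\text{\parbox{0.8\textwidth}{each component $C$ of $\delta$ which is not contracted in $B$ is a double cover of a component of $\Delta$.}}
\end{equation}
Indeed, $C$ is not fixed pointwise by $\iota$, since $\ord_C(b)$ would then be even. So $C$ is a double cover of its image. As $\ord_C(b)$ is odd, this nontrivial cover is the residue of the quaternion algebra $(a,b)$ along the image. Hence $\pi$ is not generically smooth there.

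Let $X\to B$ be a Mori fibred model in the class $c$. We define $w(X)$ to be its datum of type $h$, $f$ or $v$, according as $\dim B$ is $0$, $1$ or $2$. Let $\psi$ be a link between such models, with base $Z$. If $\dim Z=0$ or $1$, let $w(\psi)$ be the datum of type $h$ or $f$ of a central model. If $\dim Z=2$, the two ends have the same generic conic, and we let $w(\psi)$ be their common datum.

Let $\cG$ be the graph whose vertices are all the $w(X)$ and $w(\psi)$. We join $w(X)$ to $w(\psi)$ when $X$ is an end of $\psi$ and these data are different. A $K_Y$-MMP shows that $\cG$ is nonempty, and Theorem (\ref{sarkisov}) shows that it is connected. The group $G$ acts on it. The edges have types $(h,h)$, $(h,f)$, $(h,v)$ and $(f,v)$. The first three come from links over a point, and the last from links over $\PP^1$.

\begin{lemma}\label{cosets}
Let $w$ be a vertex of type $h$ or $v$. The elements $\gamma\in\Gamma$ such that $\gamma w$ is a vertex of $\cG$ lie in finitely many cosets $G\gamma_i$.
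\end{lemma}

\begin{proof}
If $\gamma w$ is a vertex, then some model in the class $\gamma^{-1}c$ has datum $w$. By Theorem (\ref{finite}), it suffices to show that every model with datum $w$ is equivalent to a fibre of one of finitely many families.

Let $w=h$. We replace the model by its anticanonical model, on which $S$ is not contracted since $h^2>0$. Under the embedding by $|-mK|$, these threefolds lie in finitely many Hilbert schemes. The marking is a morphism from $S$ to projective space which pulls $\cO(1)$ back to the fixed class $mh$. Such morphisms are parametrized by a scheme of finite type, as required.

Let $w=(\iota,[\delta])$. On $S$ we can write ${\rm div}(b)=\delta+D+\iota D$ for some divisor $D$, and then $[D]+\iota[D]=-[\delta]$. The subgroup $(1-\iota)\NS(S)$ has finite index in the kernel of $1+\iota$. So there are finitely many divisors $D_1,\dots,D_r$, depending only on $w$, such that
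$$D=D_i+(D'-\iota D')+{\rm div}(s)$$
for some $i$, some divisor $D'$ and some $s\in L^*$. Then $b/\Nm(s)$ has divisor $\delta+D_i+\iota D_i$. It therefore lies in the finite dimensional space $K\cap H^0(S,\cO_S(-D_i-\iota D_i))$. The conics $Q_b$, with $b$ a nonzero element of one of these spaces, give the required families after stratification.
\end{proof}

\begin{lemma}\label{stab}
The stabilizer in $G$ of every vertex is finitely generated.
\end{lemma}

\begin{proof}
For types $h$ and $f$ this is Proposition (\ref{k3})(2). For type $v$, the stabilizer $\Gamma_v$ in $\Gamma$ is finitely generated by Lemma (\ref{central}). By Lemma (\ref{cosets}), $G\cap\Gamma_v$ has finite index in it.
\end{proof}

\begin{lemma}\label{hedges}
Each vertex of type $h$ has finitely many neighbours. If $v=(\iota,[\delta])$ is one of them, there is a nef and big integral class $P$ with $P\cdot\delta\le72$.
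\end{lemma}

\begin{proof}
Consider a link over a point, with central model $W$ and an end $\pi:X\to B$. Let $h$ be the datum of $W$, and put $N:=j^*(-K_X)$. A general member of the free system $|-mK_W|$ is transformed into a member of $|-mK_X|$. Restricting to $S$, we see that $N-h$ is ${\mathbf Q}$-linearly equivalent to an effective divisor.

If $B$ is a point, then $N=w(X)$ is nef and $h\cdot N\le N^2\le c_0$. By Proposition (\ref{k3})(5), each of $h$ and $N$ leaves finitely many choices for the other.

If $B=\PP^1$, with general fibre $F$, then $h\cdot f\le N\cdot f=K_F^2\le9$. So there are finitely many choices for $f$.

Suppose that $B$ is a surface. It is rational, has Picard number one, and is Du Val by Theorem (\ref{tools})(2). So $-K_B$ is an ample Cartier divisor with $K_B^2\le9$. For a general very ample curve $A\subset B$, we compute $K^2$ of the smooth surface $\pi^{-1}(A)$ by adjunction and by counting singular fibres. This gives the usual formula
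$$K_X^2\cdot\pi^*A+\Delta\cdot A=-4K_B\cdot A.$$
The class $P:=j^*\pi^*(-K_B)$ is nef, big and $\iota$-invariant. By linearity,
$$N\cdot P+\Delta\cdot(-K_B)=4K_B^2\le36.$$
Both terms on the left are nonnegative, as $N\cdot P\ge h\cdot P>0$. Hence $h\cdot P\le36$, and $P\cdot\delta\le72$ by (\ref{disc}).

So $h$ leaves finitely many choices for $P$. The involution $\iota$ lies in the finite stabilizer of $P$. The divisor $\delta$ is reduced and has bounded degree on $P$, and only finitely many curves are orthogonal to $P$. By Proposition (\ref{k3})(5), there are finitely many choices for $[\delta]$.
\end{proof}

\begin{lemma}\label{fdegree}
Suppose that $v=(\iota,[\delta])$ is adjacent to $f$. Then $\iota$ preserves each fibre of the fibration $f$, the quotient of a general fibre is rational, and $f\cdot\delta\le14$.
\end{lemma}

\begin{proof}
The edge comes from a link over $\PP^1$ with an end $X\to B\to\PP^1$. Small modifications over $\PP^1$ do not change the general fibre $F$, so $F$ is a weak del Pezzo surface. It is a conic bundle over the general fibre $B_t$ of $B\to\PP^1$. Hence $B_t\simeq\PP^1$, and there are $8-K_F^2\le7$ singular conics. The general fibre of $f$ is a double cover of $B_t$ with involution $\iota$. The bound follows from (\ref{disc}).
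\end{proof}

A vertex of type $f$ can have infinitely many neighbours of type $v$, even modulo its stabilizer. The next lemma shows that only leaves are responsible for this.

\begin{lemma}\label{fedges}
The edges $(f,v)$ such that $v$ has a neighbour other than $f$ lie in finitely many $\Gamma$-orbits.
\end{lemma}

\begin{proof}
Write $v=(\iota,[\delta])$. Apply Lemma (\ref{hedges}) or Lemma (\ref{fdegree}) to the other neighbour. We get a nef integral class $P$ such that $f+P$ is big and $P\cdot\delta\le72$. Thus $(f+P)\cdot\delta\le86$.

At most $86$ components of $\delta$ have positive degree on $f+P$. At most $19$ have degree zero, since these are linearly independent in $(f+P)^\perp$. Every component $C$ satisfies
\begin{equation}\label{bounds}
\iota(C)=C,\qquad 0\le C\cdot f\le14,\qquad -2\le C^2\le86^2/2,
\end{equation}
where the last inequality is the Hodge index theorem.

By Proposition (\ref{k3})(2) and (3), the pairs $(f,\iota)$ lie in finitely many $\Gamma$-orbits. Fix one such pair. It remains to show that the curves satisfying (\ref{bounds}) have finitely many classes.

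This is clear for curves in fibres. If $C$ is horizontal, its intersection numbers with $f$ and with the components of the reducible fibres lie between $0$ and $14$. Suppose that all these numbers agree for two such curves $C$ and $C'$. On the generic fibre, $2(C-C')$ is the pull-back of a divisor of degree zero on the quotient by $\iota$. That quotient has genus zero, so $2(C-C')$ is linearly equivalent to a vertical divisor. It is orthogonal to all components of fibres, so $[C]-[C']=kf$ for some $k\in\ZZ$. Then $C^2-C'^2=2k(C'\cdot f)$, and (\ref{bounds}) bounds $k$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{graph})]
Delete from $\cG$ every vertex of type $v$ whose only neighbour is a single vertex of type $f$. The remaining graph is nonempty, connected and $G$-invariant. Its vertex stabilizers are finitely generated by Lemma (\ref{stab}).

The vertices of type $h$ lie in finitely many $\Gamma$-orbits, by Proposition (\ref{k3})(3). By Lemma (\ref{cosets}) they form finitely many $G$-orbits. By Lemma (\ref{hedges}), so do the edges containing them.

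The other edges have type $(f,v)$, and lie in finitely many $\Gamma$-orbits by Lemma (\ref{fedges}). If $e$ and $\gamma e$ are two such edges, Lemma (\ref{cosets}) for the vertex $v$ of $e$ places $\gamma$ in one of finitely many cosets $G\gamma_i$. So these edges also form finitely many $G$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main1})]
In the graph of Theorem (\ref{graph}), choose a finite connected subgraph which meets every orbit of vertices and of edges. Since the graph is connected, $G$ is generated by the elements which carry some vertex of this subgraph to another, or to itself. These elements form finitely many cosets of finitely many vertex stabilizers. Hence $G$ is finitely generated.

For (1), blow up the singular points of the quartic one after another. They are double points, so the transform stays anticanonical. We end with a smooth rational threefold $Y$ with $b_3(Y)=0$ which contains the minimal resolution. Statement (2) holds because smooth Fano threefolds are rationally connected.
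\end{proof}

\section{Proof of Theorem (\ref{main2}).}

Proposition (\ref{open}) shows that Cremona equivalence survives small deformations which preserve $\NS(S)$. We also need it to survive specialization.

\begin{lemma}\label{special}
Let $\cS\to C$ be a smooth family of K3 surfaces over a smooth curve, with two embeddings $i_1,i_2:\cS\to\PP^3\times C$ over $C$. Suppose that $\Phi\circ i_1=i_2$ for a birational self-map $\Phi$ of $\PP^3\times C$ over $C$. Then, for every point $0\in C$, the two embeddings of $S_0$ differ by a Cremona transformation.
\end{lemma}

\begin{proof}
Shrink $C$ around $0$. Let $t$ be a local parameter, and fix a generator of $\omega_{\cS/C}$. For $k=1,2$, let $\Omega_k$ be the relative $3$-form with a simple pole along $i_k(\cS)$ whose residue is this generator. Let $F_k$ be the central fibre of the $k$-th copy of $\PP^3\times C$.

Lemma (\ref{crepant}), applied to general fibres, gives $\Phi^*\Omega_2=\Omega_1$. The divisor of $\Omega_k\wedge dt/t$ is $-(i_k(\cS)+F_k)$. So the two normal crossing pairs $(\PP^3\times C,\ i_k(\cS)+F_k)$ have the same divisors of discrepancy $-1$. For the first pair, these divisors are $\cS$, $F_1$, and the monomial divisors over $S_0=\cS\cap F_1$. The monomial ones are birational to $S_0\times\PP^1$, whereas $F_2$ is rational. Hence $F_2$ corresponds to $F_1$, and $\Phi$ restricts to a Cremona transformation $\varphi:F_1\dashrightarrow F_2$.

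We must identify the restriction of $\varphi$ to $S_0$. On a common log resolution of the two pairs, the divisors of discrepancy $-1$ form a chain
$$\cS=E_0,\ E_1,\ \dots,\ E_r=F_1.$$
This is seen by localizing at the generic point of $S_0$. Each surface $E_{l-1}\cap E_l$ maps birationally to $S_0$ under both projections. Comparing the two maps gives $g_l\in\Aut(S_0)$.

For $0<l<r$, both projections $E_l\to S_0$ have general fibre $\PP^1$. Since $S_0$ is not uniruled, they have the same general fibres. Hence $g_l=g_{l+1}$. Now $g_1$ is the identity, because $\Phi$ is the identity on $\cS$. And $g_r$ is the restriction of $\varphi$ to $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main2})]
Put $\Lambda:=\NS(S)$ and fix a basis of it. Over the space of smooth quartics, take the fibre product of ${\rm rank}\,\Lambda$ copies of the relative Picard scheme. Let $T_1$ be the connected component containing $\Phi_{|H_1|}(S)$ with this basis. It is of finite type, and it is smooth by the local Torelli theorem.

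We claim that $S'$ or its complex conjugate occurs in $T_1$, with the classes given by $u$. Consider the period domain of $\Lambda^\perp\subset H^2(S,\ZZ)$. Remove the hyperplane sections orthogonal to the classes $x\in H^2(S,\ZZ)$ with
$$x^2=-2,\ \ x\cdot H_1=0,\qquad\text{or}\qquad x^2=0,\ \ x\cdot H_1\in\{1,2\}.$$
This collection is locally finite. No such $x$ lies in $\Lambda$, because $H_1$ is very ample on $S$. So what remains has two connected components, exchanged by complex conjugation. By the Torelli theorem, the surjectivity of the period map and \cite{SD74}, it parametrizes the marked K3 surfaces on which $\Lambda$ is algebraic and $H_1$ is very ample. A path of periods therefore joins $S$ to $S'$ or to its conjugate, and this proves the claim. Conjugating equations preserves Cremona equivalence, so we may assume that $S'$ itself occurs.

Let $T_2\subset T_1$ be the Zariski open set where $H_2$ is very ample. It contains $S$ and $S'$. Let $T\to T_2$ be the ${\rm PGL}(4)$-torsor of projective frames of $|H_2|$. Then $T$ is a smooth variety carrying a family $\cS$ with two embeddings into $\PP^3\times T$.

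Apply Proposition (\ref{open}) at a point corresponding to $S$, with $\cX$ given by the first embedding and $Y=\PP^3$ marked by the second. Every line bundle on $S$ extends, since $\Lambda=\NS(S)$. The fibres of $\cY$ are isomorphic to $\PP^3$, and by continuity they cut out the class $H_2$ on the fibres of $\cS$. So $H_1$ and $H_2$ are Cremona equivalent over an analytic open subset of $T$.

By Lemma (\ref{baire}), the two families are equivalent over a generically finite cover of a Zariski open set $T^\circ\subset T$. Choose a curve in $T$ which meets $T^\circ$ and passes through a point corresponding to $S'$. Lemma (\ref{special}) applies to a normalized finite cover of this curve, and shows that $H_1'$ and $H_2'$ are Cremona equivalent.

For the last assertion, take $H_1=H$ and $H_2=g^*H$, and apply the first assertion to both $u$ and $u^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary (\ref{decide})]
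An automorphism acting trivially on $\NS(S)$ is linear. So $g$ lies in $G(\PP^3,S)$ if and only if $g^*$ lies in its image $G^*\subset{\rm O}(\NS(S))$. Let $O'$ be a torsion-free congruence subgroup of the group of isometries preserving $P(S)$. Since the Picard number is at most $4$, the group $O'$ is the fundamental group of a compact $3$-manifold, possibly with boundary. By Theorem (\ref{main1}), $G^*\cap O'$ is finitely generated. Membership in a finitely generated subgroup of such a group is decidable \cite{FW16}. Finally, $G^*$ is a finite union of cosets of $G^*\cap O'$.
\end{proof}

\end{document}
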